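\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ann}{Ann}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\ideal}[1]{\mathfrak{#1}}
\newcommand{\wide}{\cat{L}_{\textup{wide}}}
\newcommand{\thick}{\cat{L}_{\textup{thick}}}

\begin{document}

\title{Classifying wide and thick subcategories at the same time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

When two classification problems have the same answer, one hopes to solve
both with one argument. Over a commutative ring $R$, two such problems are to
describe the thick subcategories of perfect complexes, and to describe the
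wide subcategories of finitely presented modules, meaning those closed under
kernels, cokernels, and extensions. The first was solved by
Hopkins~\cite{hopkins} and Neeman~\cite{neeman-chromatic} for Noetherian
rings and by Thomason~\cite{thomason} in general: thick subcategories
correspond to unions of closed sets $V(\ideal{a})\subseteq\Spec R$ with
$\ideal{a}$ finitely generated. Hovey~\cite[Theorems~3.6 and~4.6]{hovey}
proved that the second has the same answer when $R$ is a quotient of a regular
coherent ring by a finitely generated ideal. The isomorphism between the two
lattices sends a wide subcategory to the perfect complexes whose homology lies
in it.

Hovey conjectured that coherence alone is enough. Garkusha and
Prest~\cite{garkusha-prest} proved the corresponding statement for Serre
classes. Takahashi~\cite{takahashi} settled the Noetherian case, and
Zhao~\cite{zhao} recently settled the whole conjecture. The last two authors
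give short direct arguments that wide subcategories are Serre classes. To get
the isomorphism of lattices, however, all of these papers use the
Hopkins--Neeman--Thomason theorem as an input. That theorem needs a substantial
proof of its own, either through tensor nilpotence and Noetherian
approximation or, as in the work of Kock and Pitsch~\cite{kock-pitsch},
through a study of localizing subcategories of the unbounded derived category.

In this paper we prove Hovey's theorem, for every commutative coherent ring,
without that input. We observe that wide subcategories and thick subcategories
are both cut out by subcategories of the derived category that are closed
under approximation in low degrees. One induction on the number of generators
of homology shows that, for a complex with finitely presented total homology,
membership in such a subcategory depends only on the support. This gives both
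classifications together, so the coherent case of Thomason's theorem is part
of the conclusion. We use only the definitions and first properties of
coherent rings and derived categories. In particular, there is no nilpotence
theorem, reduction to Noetherian or regular rings, Bousfield localization, or
Ziegler spectrum in the proof.

The classification itself is not new, and several of the steps have
antecedents. Splitting a cyclic quotient $R/\ideal{a}$ of $M$ off
$M/\ideal{a}M$ is Takahashi's idea~\cite[Theorem~3.1]{takahashi}, and
Zhao~\cite[Proposition~2.1]{zhao} repeats it along a finite cyclic filtration.
Our induction is a version of their argument for complexes. The splitting for
complexes is in Kiessling~\cite[Lemma~4.4]{kiessling}, and the strategy of
proving Thomason's theorem by comparing perfect complexes with cyclic modules
is that of Kock and Pitsch. Proposition~\ref{prop-thick} adapts the
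factorization argument of Neeman~\cite[Section~2]{neeman-connection}. For
Noetherian rings, Matsui and Takahashi~\cite[Theorem~A]{matsui-takahashi}
obtain a close relative of Theorem~\ref{thm-support} from a generalized
nilpotence theorem. Our contribution is the reduction of both classifications
to one statement with a short elementary proof. We do not reprove Thomason's
theorem for rings that are not coherent. Nor do we treat the separate question
of subcategories closed under coproducts, where the last section
of~\cite{hovey} was corrected by Krause~\cite{krause}.

\section{Closed subcategories}\label{sec-closed}

In this section we introduce closed subcategories of the derived category
$\cat{D}(R)$, and show that every wide subcategory and every thick subcategory
of perfect complexes comes from one.

Throughout, $R$ is a commutative coherent ring. Thus the finitely presented
modules are closed under kernels, cokernels, and extensions, and their
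finitely generated submodules are finitely presented~\cite[Chapter~2]{glaz}.
In particular, each of them has a resolution by finitely generated free
modules, and together they form the wide subcategory generated by $R$.
Subcategories are nonempty, full, and closed under isomorphism. Differentials
lower degree, and a module is regarded as a complex in degree $0$.

A subcategory of $\cat{D}(R)$ is \emph{thick} if it is closed under
$\Sigma^{\pm1}$, extensions, and retracts. A complex is \emph{perfect}, or
small, if it is isomorphic in $\cat{D}(R)$ to a bounded complex of finitely
generated projective modules. We write $\wide(R)$ for the lattice of wide
subcategories of finitely presented modules, and $\thick(\cat{D}(R))$ for the
lattice of thick subcategories of perfect complexes.

\begin{definition}\label{defn-closed}
A thick subcategory $\cat{T}$ of $\cat{D}(R)$ is \emph{closed} if it contains
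every complex $Y$ with the following property: for each $k\geq0$ there is an
exact triangle
\[
Y'\to Y\to Y''\to\Sigma Y'
\]
with $Y'\in\cat{T}$ and $H_iY''=0$ for all $i\leq k$.
\end{definition}

\begin{proposition}\label{prop-wide}
Suppose $\cat{C}\in\wide(R)$. Then there is a closed subcategory
$\widehat{\cat{C}}$ such that a module lies in $\widehat{\cat{C}}$ if and only
if it lies in $\cat{C}$.
\end{proposition}

\begin{proof}
Let $\widehat{\cat{C}}$ consist of the complexes $Y$ with $H_iY\in\cat{C}$ for
all $i$. It is clearly closed under $\Sigma^{\pm1}$. It is closed under
retracts because a summand of a module is the kernel of an endomorphism. If
$A\to B\to C\to\Sigma A$ is exact, then $H_iB$ is an extension of the kernel
of $H_iC\to H_{i-1}A$ by the cokernel of $H_{i+1}C\to H_iA$. So
$\widehat{\cat{C}}$ is thick. It is closed because, in
Definition~\ref{defn-closed}, $H_iY\cong H_iY'$ for $i<k$.
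\end{proof}

\begin{proposition}\label{prop-thick}
Suppose $\cat{E}\in\thick(\cat{D}(R))$. Then there is a closed subcategory
$\widehat{\cat{E}}$ such that a perfect complex lies in $\widehat{\cat{E}}$ if
and only if it lies in $\cat{E}$.
\end{proposition}

\begin{proof}
Call a map of perfect complexes an \emph{$\cat{E}$-equivalence} if its cone is
in $\cat{E}$. By the octahedral axiom, these maps are closed under
composition. Let $\widehat{\cat{E}}$ consist of the complexes $Y$ such that,
for every map $\varphi\colon P\to Y$ in $\cat{D}(R)$ with $P$ perfect, there
is an $\cat{E}$-equivalence $s\colon P'\to P$ with $\varphi s=0$.

This subcategory is clearly closed under $\Sigma^{\pm1}$ and retracts. Suppose
$A\to B\to C\to\Sigma A$ is exact with $A,C\in\widehat{\cat{E}}$, and take
$\varphi\colon P\to B$. Choose an $\cat{E}$-equivalence $s$ that kills the
composite $P\to C$. Then $\varphi s$ lifts to $A$, and the lift is killed by
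an $\cat{E}$-equivalence $t$. Hence $\varphi st=0$, and $\widehat{\cat{E}}$ is
thick.

Now let $Y$ be as in Definition~\ref{defn-closed}, and take
$\varphi\colon P\to Y$, where $P$ is a bounded complex of finitely generated
projectives in degrees $\leq k$. The corresponding $Y''$ is quasi-isomorphic
to a complex in degrees $>k$, so every map $P\to Y''$ is zero. Thus $\varphi$
lifts to $Y'\in\widehat{\cat{E}}$, and so is killed by an
$\cat{E}$-equivalence. Hence $\widehat{\cat{E}}$ is closed.

Finally, if $Y\in\cat{E}$, then any $\varphi\colon P\to Y$ is killed by the
map from its fiber to $P$, whose cone is $Y$. Conversely, if
$Y\in\widehat{\cat{E}}$ is perfect, taking $\varphi$ to be the identity shows
that a zero map $P'\to Y$ is an $\cat{E}$-equivalence. Its cone is
$Y\oplus\Sigma P'$, so $Y\in\cat{E}$.
\end{proof}

\section{Cyclic quotients}\label{sec-cyclic}

Our aim in this section is to determine which finite complexes belong to a
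closed subcategory. Here a complex $X$ is \emph{finite} if
$H_*X=\bigoplus_iH_iX$ is finitely presented. Finitely presented modules are
finite, and by coherence so are perfect complexes. The \emph{support} of $X$,
written $\supp X$, is the set of primes $\ideal{p}$ with
$(H_*X)_{\ideal{p}}\neq0$. A \emph{Thomason subset} of $\Spec R$ is a union of
sets $V(\ideal{a})$ with $\ideal{a}$ finitely generated.

\begin{lemma}\label{lem-split}
Suppose $\cat{T}$ is closed, $X\in\cat{T}$ is zero in negative degrees, and
$\pi\colon X\to R/\ideal{a}$ is a surjective chain map. Then $\cat{T}$
contains every finitely presented module $N$ with $\ideal{a}N=0$.
\end{lemma}

\begin{proof}
Let $\varepsilon\colon F\to N$ be a resolution by finitely generated free
$R$-modules, and let $F_{\leq k}$ be the subcomplex in degrees $\leq k$. The
subcomplex $X\otimes F_{\leq k}$ of $X\otimes F$ has a finite filtration whose
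quotients are finite sums of suspensions of $X$, so it is in $\cat{T}$. The
quotient of $X\otimes F$ by this subcomplex is zero in degrees $\leq k$. Since
$\cat{T}$ is closed, $X\otimes F\in\cat{T}$.

Choose $x\in X_0$ with $\pi(x)=1$. Then $x$ is a cycle, and the composite of
the chain maps
\[
F\xrightarrow{\ x\otimes-\ }X\otimes F
\xrightarrow{\ \pi\otimes\varepsilon\ }R/\ideal{a}\otimes N=N
\]
is the quasi-isomorphism $\varepsilon$. So $N$ is a retract of $X\otimes F$ in
$\cat{D}(R)$.
\end{proof}

\begin{theorem}\label{thm-support}
Suppose $\cat{T}$ is a closed subcategory of $\cat{D}(R)$. Then there is a
Thomason subset $Z$ such that a finite complex $X$ lies in $\cat{T}$ if and
only if $\supp X\subseteq Z$.
\end{theorem}

\begin{proof}
Call an ideal $\ideal{a}$ \emph{good} if it is finitely generated and
$\cat{T}$ contains every finitely presented module killed by $\ideal{a}$. Let
$Z$ be the union of the $V(\ideal{a})$ with $\ideal{a}$ good.

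Suppose first that $X\in\cat{T}$ is finite. We prove $\supp X\subseteq Z$ by
induction on $\sum_i\mu(H_iX)$, where $\mu$ denotes the least number of
generators. There is nothing to prove if $H_*X=0$. Otherwise, after shifting
and truncating, we may assume that $X$ is zero in negative degrees and
$H_0X\neq0$. Let $M\subseteq H_0X$ be generated by all but one element of a
smallest generating set. Then $H_0X/M$ is cyclic and finitely presented, so it
is $R/\ideal{a}$ with $\ideal{a}$ finitely generated. We get a short exact
sequence of complexes
\[
0\to X'\to X\to R/\ideal{a}\to0,
\]
where $H_0X'=M$ and $H_iX'=H_iX$ for $i\neq0$. By Lemma~\ref{lem-split},
$\ideal{a}$ is good. In particular $R/\ideal{a}\in\cat{T}$, and so
$X'\in\cat{T}$. By coherence $X'$ is finite, and the induction hypothesis
gives $\supp X=\supp X'\cup V(\ideal{a})\subseteq Z$.

Conversely, suppose $X$ is finite and $\supp X\subseteq Z$. Truncation
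exhibits $X$ as a finite iterated extension of the $\Sigma^iH_iX$, so it is
enough to show that $\Ann H_*X$ contains a good ideal. The unit ideal is good.
So is the product of good ideals $\ideal{a}$ and $\ideal{b}$: if $N$ is
finitely presented and $\ideal{a}\ideal{b}N=0$, then $\ideal{b}N$ and
$N/\ideal{b}N$ are finitely presented and are killed by $\ideal{a}$ and
$\ideal{b}$, respectively.

If $\Ann H_*X$ contains no good ideal then, since good ideals are finitely
generated, Zorn's lemma gives an ideal $\ideal{p}\supseteq\Ann H_*X$ maximal
among those containing no good ideal. This ideal is proper, and it is prime.
Indeed, if $r,s\notin\ideal{p}$, then $\ideal{p}+(r)$ and $\ideal{p}+(s)$
contain good ideals, whose product lies in $\ideal{p}+(rs)$; hence
$rs\notin\ideal{p}$. But now $\ideal{p}$ lies in $V(\Ann H_*X)=\supp X$ and
not in $Z$, a contradiction.
\end{proof}

\section{The classification}\label{sec-classification}

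We now read off the classification from Theorem~\ref{thm-support}. For
$\cat{C}\in\wide(R)$, let $f(\cat{C})$ be the subcategory of perfect complexes
with all homology modules in $\cat{C}$. It is thick, by the proof of
Proposition~\ref{prop-wide}. For a Thomason subset $Z$, let $\cat{C}_Z$
consist of the finitely presented modules with support in $Z$, and let
$\cat{E}_Z$ consist of the perfect complexes with support in $Z$. Since
localization is exact, $\cat{C}_Z$ is wide, and by definition
$\cat{E}_Z=f(\cat{C}_Z)$.

\begin{theorem}\label{thm-main}
Suppose $R$ is a commutative coherent ring. Then $Z\mapsto\cat{C}_Z$ and
$Z\mapsto\cat{E}_Z$ are isomorphisms from the lattice of Thomason subsets of
$\Spec R$ to $\wide(R)$ and $\thick(\cat{D}(R))$, respectively. Consequently
\[
f\colon\wide(R)\to\thick(\cat{D}(R))
\]
is an isomorphism of lattices.
\end{theorem}

\begin{proof}
Theorem~\ref{thm-support}, applied to $\widehat{\cat{C}}$ and to
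$\widehat{\cat{E}}$, shows that every $\cat{C}\in\wide(R)$ is some $\cat{C}_Z$
and every $\cat{E}\in\thick(\cat{D}(R))$ is some $\cat{E}_Z$.

Both maps preserve inclusions. To see that they reflect inclusions, it is
enough to realize each $V(\ideal{a})$, for $\ideal{a}=(a_1,\dots,a_n)$, as the
support of a finitely presented module and of a perfect complex. For the
module, take $R/\ideal{a}$. For the complex, take the Koszul complex
$\bigotimes_j(R\xrightarrow{a_j}R)$. Its $H_0$ is $R/\ideal{a}$, and at a
prime not containing $a_j$ its $j$th factor is contractible. So both maps are
isomorphisms, and $f$ is one as well because $f(\cat{C}_Z)=\cat{E}_Z$.
\end{proof}

The complements of the Thomason subsets are the intersections of quasi-compact
open sets. Their lattice is therefore the one denoted by
$\widetilde{J}(\Spec R)^{\textup{op}}$ in~\cite{hovey}, and we recover Hovey's
theorem in its original form.

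\begin{corollary}\label{cor-hovey}
Suppose $R=S/\ideal{a}$, where $S$ is a commutative coherent ring, regular or
not, and $\ideal{a}$ is finitely generated. Then
\[
\widetilde{J}(\Spec R)^{\textup{op}}\cong\wide(R)
\xrightarrow[\cong]{\ f\ }\thick(\cat{D}(R)).
\]
Every wide subcategory of finitely presented $R$-modules contains the finitely
presented submodules and quotients of its objects. In particular, it is a
Serre class when $R$ is Noetherian.
\end{corollary}

\begin{proof}
A finitely generated ideal of $R$ is a finitely generated submodule of the
finitely presented $S$-module $S/\ideal{a}$. It is therefore finitely
presented over $S$, and so over $R$. Thus $R$ is coherent, and
Theorem~\ref{thm-main} applies. The remaining assertions hold for each
$\cat{C}_Z$, since passing to a submodule or a quotient cannot enlarge the
support.
\end{proof}

\end{document}
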